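\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title[Canonical heights for regular automorphisms]
{A short construction of local and global canonical heights
for regular automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawaguchi's theorem that the Green functions of a
regular polynomial automorphism of $\Aff^N$ over a number field add up to a
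canonical height comparable to the Weil height. The proof applies the
classical norm estimate for a morphism of projective spaces once at each
place, Archimedean or not, and truncates $\log^+\Vert\cdot\Vert$ so that the
error term disappears. The same estimate yields the sharp height inequality of
Kawaguchi and Lee in a few lines, with neither Green functions nor blow-ups.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}

The canonical height of an endomorphism of $\PP^N$ comes from one estimate: a
morphism of degree $d$ multiplies heights by $d$, up to a bounded error. For a
polynomial automorphism of $\Aff^N$ this estimate fails, because of the points
of indeterminacy at infinity. After work of Silverman \cite{Si1}, Denis
\cite{De} and Marcello \cite{Ma} on periodic points, Kawaguchi nevertheless
constructed canonical heights, first in the plane \cite{Ka1} and then for
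regular automorphisms in every dimension \cite{Ka2}. The purpose of this paper
is to give a simpler proof of the main results of \cite{Ka2}. Apart from the
definition of the Weil height, we rely only on Hilbert's Nullstellensatz and
Northcott's finiteness theorem.

Throughout, $f:\Aff^N\to\Aff^N$ is a polynomial automorphism of degree
$d\geq2$, and $d_-$ is the degree of $f^{-1}$, so that $d_-\geq2$ as well. One
calls $f$ \emph{regular} if the extensions of $f$ and $f^{-1}$ to $\PP^N$ share
no point of indeterminacy over an algebraically closed field
\cite[\S2]{Sib}. Given an absolute value $|\cdot|$, we write
\[
  \Vert x\Vert=\max_i|x_i|,\qquad
  \lambda(x)=\log^+\Vert x\Vert=\log\max\{\Vert x\Vert,1\}.
\]

In \S\ref{sec:local} we prove the local theorem. It is due to Sibony
\cite[\S2]{Sib} over $\CC$, and is \cite[Theorem~A]{Ka2} in the
non-Archimedean case.

\begin{Theorem}[cf. Theorem~\ref{thm:local}]\label{thm:A}
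Suppose that $f$ is regular and defined over an algebraically closed field
$\Omega$ with an absolute value. There is a constant $c\geq0$ for which the
following hold.
\begin{enumerate}
\item The Green functions
\[
  G_f(x)=\lim_{n\to+\infty}\frac{\lambda(f^n(x))}{d^n},\qquad
  G_{f^{-1}}(x)=\lim_{n\to+\infty}\frac{\lambda(f^{-n}(x))}{d_-^n}
\]
are defined at every $x\in\Aff^N(\Omega)$.
\item Both are bounded above by $\lambda+2c$.
\item The space $\Aff^N(\Omega)$ is the union of two sets $V^+$ and $V^-$ with
$G_f\geq\lambda-2c$ on $V^+$ and $G_{f^{-1}}\geq\lambda-2c$ on $V^-$.
\end{enumerate}
\end{Theorem}

Now let $K$ be a number field and $h$ the absolute logarithmic Weil height on
$\Aff^N(\Kbar)$. The main theorem is \cite[Theorem~B]{Ka2}. Good reduction is
recalled in \S\ref{sec:good}, and the usual weights $n_w$ in
\S\ref{sec:global}.

\begin{Theorem}[cf. Proposition~\ref{prop:good}, Theorem~\ref{thm:main}]
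\label{thm:B}
Suppose that $f$ is regular and defined over $K$.
\begin{enumerate}
\item All but finitely many places of $K$ are places of good reduction for
$f$. At every place of good reduction, Theorem~\textup{\ref{thm:A}} holds with
$c=0$.
\item For a finite extension $L/K$ and $x\in\Aff^N(L)$, the following limits
exist and have the stated values:
\begin{align*}
  \hh_f^+(x)&:=\lim_{n\to+\infty}\frac{h(f^n(x))}{d^n}
     =\sum_{w\in M_L}n_wG_{f,w}(x),\\
  \hh_f^-(x)&:=\lim_{n\to+\infty}\frac{h(f^{-n}(x))}{d_-^n}
     =\sum_{w\in M_L}n_wG_{f^{-1},w}(x).
\end{align*}
\item On $\Aff^N(\Kbar)$, the sum $\hh_f=\hh_f^++\hh_f^-$ satisfies
$h-O(1)\leq\hh_f\leq2h+O(1)$ and
\[
  \frac1d\,\hh_f\circ f+\frac1{d_-}\,\hh_f\circ f^{-1}
  =\Bigl(1+\frac1{dd_-}\Bigr)\hh_f.
\]
Each of $\hh_f$, $\hh_f^+$, $\hh_f^-$ vanishes exactly at the periodic points
of $f$.
\end{enumerate}
\end{Theorem}

In \S\ref{sec:applications} we also prove the two applications stated in the
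introduction of \cite{Ka2}. The first had been conjectured
(\cite[Conjecture~3]{Si2}, \cite[Conjecture~7.18]{Si3}), and was obtained
independently by Lee \cite{Le1}.

\begin{Corollary}[cf. Theorem~\ref{thm:inequality}]\label{cor:C}
For $f$ as in Theorem~\textup{\ref{thm:B}},
\[
  \frac1d\,h\circ f+\frac1{d_-}\,h\circ f^{-1}
  \geq\Bigl(1+\frac1{dd_-}\Bigr)h-O(1)\qquad\text{on }\Aff^N(\Kbar).
\]
The quotient of the left-hand side by $h$ has lower limit $1+\frac1{dd_-}$ as
$h\to\infty$.
\end{Corollary}

\begin{Corollary}[cf. Corollary~\ref{cor:orbits}]\label{cor:D}
For $f$ as in Theorem~\textup{\ref{thm:B}}, the periodic points in
$\Aff^N(\Kbar)$ have bounded height. If $x$ is not periodic, then as
$B\to+\infty$ the number of $n\in\ZZ$ with $h(f^n(x))\leq B$ is
\[
  \Bigl(\frac1{\log d}+\frac1{\log d_-}\Bigr)\log B
  -\frac{\log\hh_f^+(x)}{\log d}-\frac{\log\hh_f^-(x)}{\log d_-}+O(1).
\]
\end{Corollary}

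Let us compare our argument with the earlier ones. In \cite{Ka2}, the sets
$V^\pm$ depend on two parameters subject to four inequalities. Their invariance
and the covering property take three separate estimates of a Nullstellensatz
identity, and the constants have to be chosen anew over $\CC$. Good reduction
is handled by elimination theory, and Corollary~\ref{cor:C} is deduced from the
Green functions by a case analysis. Lee's proof of Corollary~\ref{cor:C} uses
Hironaka's resolution of indeterminacy and a computation with exceptional
divisors; it does not give the local statements. The closest argument known to
us is Lee's later proof of a generalization of Theorem~\ref{thm:A}
\cite[Theorem~3.2]{Le2}. He observed that the invariance of $V^\pm$ can be
derived from the covering property. His proof retains the two parameters and
treats small and large points separately.

We use that observation, together with the plan of \cite{Ka2}: obtain the limit
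from a monotone sequence, and bound it below on an invariant set. We also use
the morphism $\PP^N\to\PP^{2N}$ formed from $f$ and $f^{-1}$, by which
Silverman \cite{Si2}, \cite[\S7.1]{Si3} proves the inequality of
Corollary~\ref{cor:C} with $1$ in place of $1+\frac1{dd_-}$. The simplification
comes from keeping what this morphism gives at a single place, namely
\[
  \max\Bigl\{\frac1d\,\lambda\circ f,\ \frac1{d_-}\,\lambda\circ f^{-1}\Bigr\}
  =\lambda+O(1),
\]
without replacing the maximum by a sum. For a truncation $u$ of $\lambda$, it
says that every point satisfies $u\circ f\geq du$ or $u\circ f^{-1}\geq d_-u$,
with no error term. Since $u$ cannot increase both from $x$ to $f(x)$ and from
$f(x)$ to $x$, growth in one direction persists, and this is
Theorem~\ref{thm:A}(3). The inequality of Corollary~\ref{cor:C} results from
adding to the maximum the trivial lower bound for the minimum. The remaining
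deductions (uniqueness, periodic points, sharpness, counting) are essentially
those of \cite[\S\S4--5]{Ka1}, and we give them in full.

\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Green functions for regular automorphisms over a valued field}
\label{sec:local}

Let $\Omega$ be an algebraically closed field with an absolute value,
Archimedean or not, and let $f$ be regular over $\Omega$. Write
$f=(f_1,\dots,f_N)$ and $f^{-1}=(g_1,\dots,g_N)$. In the $N+1$ variables
$Z=(X,T)$, put $F_i^+=T^df_i(X/T)$ and $F_i^-=T^{d_-}g_i(X/T)$, and let
\[
  \Phi=\bigl((F_1^+)^{d_-},\dots,(F_N^+)^{d_-},\,
  (F_1^-)^d,\dots,(F_N^-)^d,\,T^{dd_-}\bigr).
\]
The components $\Phi_j$ are forms of degree $D=dd_-$. Regularity of $f$ means
precisely that their only common zero is the origin. So the Nullstellensatz
provides an integer $m\geq D$ and forms $A_{ij}$ of degree $m-D$ with
\begin{equation}\label{eqn:null}
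  Z_i^m=\sum_jA_{ij}(Z)\,\Phi_j(Z)\qquad(1\leq i\leq N+1).
\end{equation}
We begin with the classical estimate for a morphism
(cf. \cite[Theorem~B.2.5]{HS}), written out for $\Phi$.

\begin{Lemma}\label{lemma:max}
There is a constant $c\geq0$ such that, for all $x\in\Aff^N(\Omega)$,
\begin{equation}\label{eqn:max}
  \lambda(x)-c\;\leq\;
  \max\Bigl\{\frac{\lambda(f(x))}{d},\ \frac{\lambda(f^{-1}(x))}{d_-}\Bigr\}
  \;\leq\;\lambda(x)+c.
\end{equation}
\end{Lemma}

\begin{proof}
The triangle inequality, applied to the $\Phi_j$ and to \eqref{eqn:null}, gives
a constant $C\geq1$ with $\Vert\Phi(z)\Vert\leq C\Vert z\Vert^D$ and
$\Vert z\Vert^m\leq C\Vert z\Vert^{m-D}\Vert\Phi(z)\Vert$ for all
$z\in\Omega^{N+1}\setminus\{0\}$. Hence
\begin{equation}\label{eqn:Phi}
  C^{-1}\Vert z\Vert^D\leq\Vert\Phi(z)\Vert\leq C\Vert z\Vert^D.
\end{equation}
At $z=(x,1)$ we have $\log\Vert z\Vert=\lambda(x)$ and
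\[
  \Vert\Phi(z)\Vert
  =\max\bigl\{\Vert f(x)\Vert^{d_-},\ \Vert f^{-1}(x)\Vert^d,\ 1\bigr\}.
\]
Applying $\frac1D\log$ to \eqref{eqn:Phi} yields \eqref{eqn:max} with
$c=\frac1D\log C$.
\end{proof}

Fix any $c\geq0$ satisfying \eqref{eqn:max}. On $\Aff^N(\Omega)$ we define
$u=\max\{\lambda-2c,\,0\}$ and
\[
  V^+=\{x\mid u(f(x))\geq d\,u(x)\},\qquad
  V^-=\{x\mid u(f^{-1}(x))\geq d_-\,u(x)\}.
\]

\begin{Theorem}\label{thm:local}
With this notation, the following hold.
\begin{enumerate}
\item The limits defining $G_f$ and $G_{f^{-1}}$ exist, and
$0\leq G_{f^{\pm1}}\leq\lambda+2c$.
\item $V^+\cup V^-=\Aff^N(\Omega)$.
\item $G_f\geq\lambda-2c$ on $V^+$, and $G_{f^{-1}}\geq\lambda-2c$ on $V^-$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Everything is symmetric in $f$ and $f^{-1}$, so in (1) and (3) we treat only
$f$.

(1) Since $2c\leq dc$, the upper bound in \eqref{eqn:max} gives
$\lambda(f(x))+2c\leq d(\lambda(x)+2c)$. Thus the non-negative sequence
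$d^{-n}(\lambda(f^n(x))+2c)$, $n\geq0$, is non-increasing. Its limit is
$G_f(x)$, and its first term is $\lambda(x)+2c$.

(2) A point with $u(x)=0$ lies in both sets. Let $u(x)>0$. By the lower bound
in \eqref{eqn:max} and symmetry, we may assume that
$\lambda(f(x))\geq d(\lambda(x)-c)$. Then $x\in V^+$, because
\[
  u(f(x))\geq\lambda(f(x))-2c\geq d(\lambda(x)-2c)=d\,u(x).
\]

(3) Let $x\in V^+$ and $y=f(x)$. If $y\notin V^+$, then $u(y)>0$, and
$y\in V^-$ by (2). This gives
\[
  u(y)\geq d\,u(x)\geq dd_-\,u(y),
\]
which is absurd. Hence $f(V^+)\subseteq V^+$, and by induction
$\lambda(f^n(x))\geq u(f^n(x))\geq d^nu(x)$ for all $n\geq0$. Therefore
$G_f(x)\geq u(x)\geq\lambda(x)-2c$.
\end{proof}

This proves Theorem~\ref{thm:A}.

\begin{Remark}
In the non-Archimedean case, \cite[Theorem~2.3]{Ka2} also asks that $V^\pm$ be
open. Ours are: $\lambda$ is then constant on balls of radius $1$, so $u$ and
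$u\circ f^{\pm1}$ are locally constant.
\end{Remark}

\section{Green functions and good reduction}
\label{sec:good}

\begin{Definition}[{\cite[Definition~4.1]{Ka2}}]
Let $\Omega$ be non-Archimedean. A regular automorphism $f$ over $\Omega$ has
\emph{good reduction} if the coefficients of $f$ and $f^{-1}$ are integral,
their reductions $\widetilde f$ and $\widetilde f^{-1}$ to the residue field
still have degrees $d$ and $d_-$, and $\widetilde f$ is regular.
\end{Definition}

If $f$ is defined over a number field $K$, then so is $f^{-1}$, which is
Galois invariant by uniqueness of the inverse. Good reduction at a
non-Archimedean place $v$ of $K$ means good reduction over
$\Omega=\overline{K_v}$.

\begin{Proposition}\label{prop:good}
Let $f$ be regular.
\begin{enumerate}
\item If $f$ has good reduction over $\Omega$, then \eqref{eqn:max}, and hence
Theorem~\textup{\ref{thm:local}}, holds with $c=0$.
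\item If $f$ is defined over a number field $K$, then it has good reduction at
all but finitely many places of $K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Whenever $f^{\pm1}$ are integral and keep their degrees under reduction, the
reduction $\widetilde\Phi$ of $\Phi$ is the tuple of forms attached to
$\widetilde f$. In that situation, good reduction means that $\widetilde\Phi$
vanishes only at the origin.

(1) If $\Vert z\Vert=1$, then $\widetilde z\neq0$, so
$\widetilde\Phi(\widetilde z)\neq0$, that is, $\Vert\Phi(z)\Vert=1$. By
homogeneity, \eqref{eqn:Phi} holds with $C=1$.

(2) The identities \eqref{eqn:null} are linear equations over $K$ in the
coefficients of the $A_{ij}$, so we may choose the $A_{ij}$ over $K$. All but
finitely many places are non-Archimedean and such that every non-zero
coefficient of $f$, $f^{-1}$ and the $A_{ij}$ is a unit. At such a place the
degrees are preserved, and reducing \eqref{eqn:null} shows that
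$\widetilde\Phi$ vanishes only at the origin.
\end{proof}

\section{Canonical heights for regular automorphisms over a number field}
\label{sec:global}

From now on, $f$ is regular and defined over a number field $K$. For a finite
extension $L/K$, let $M_L$ be the set of absolute values of $L$ that extend the
usual or a $p$-adic absolute value of $\QQ$. A subscript $w$ indicates that a
function is formed with $w\in M_L$. With $n_w=[L_w:\QQ_w]/[L:\QQ]$, the Weil
height is
\[
  h(x)=\sum_{w\in M_L}n_w\lambda_w(x)\qquad(x\in\Aff^N(L)).
\]
It is independent of $L$, and $\sum_{w\mid v}n_w=n_v$ for $v\in M_K$.
Northcott's theorem \cite[Theorem~B.2.3]{HS} states that a subset of
$\Aff^N(L)$ on which $h$ is bounded is finite.

For each $v\in M_K$ choose $c_v\geq0$ satisfying \eqref{eqn:max} over
$\overline{K_v}$, with $c_v=0$ at the places of good reduction. By
Proposition~\ref{prop:good} this is possible, and
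\[
  \kappa:=\sum_{v\in M_K}n_vc_v
\]
is a finite sum. Each $w\in M_L$ above $v$ is induced by a $K$-embedding
$L\to\overline{K_v}$. So the results of \S\ref{sec:local} apply at $w$ with the
constant $c_w:=c_v$, and $\sum_{w\in M_L}n_wc_w=\kappa$ for every $L$.

The next theorem completes the proof of Theorem~\ref{thm:B}. It includes the
uniqueness assertion of \cite[Theorem~6.3]{Ka2}.

\begin{Theorem}\label{thm:main}
For $f$ and $\kappa$ as above, the following hold.
\begin{enumerate}
\item For $x\in\Aff^N(L)$, the limits $\hh_f^\pm(x)$ exist, and
$\hh_f^\pm(x)=\sum_{w\in M_L}n_wG_{f^{\pm1},w}(x)\geq0$.
\item On $\Aff^N(\Kbar)$, the function $\hh_f=\hh_f^++\hh_f^-$ satisfies
\begin{gather}
  \label{eqn:compare}
  h-2\kappa\leq\hh_f\leq2h+4\kappa,\\
  \label{eqn:functional}
  \frac1d\,\hh_f\circ f+\frac1{d_-}\,\hh_f\circ f^{-1}
  =\Bigl(1+\frac1{dd_-}\Bigr)\hh_f.
\end{gather}
\item A solution $h'$ of \eqref{eqn:functional} with $h'-\hh_f$ bounded is
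equal to $\hh_f$.
\item Each of $\hh_f$, $\hh_f^+$, $\hh_f^-$ vanishes exactly at the periodic
points of $f$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Outside a finite set $S\subset M_L$, the place $w$ is non-Archimedean, and
the coordinates of $x$ and the coefficients of $f^{\pm1}$ are $w$-integral. For
$w\notin S$ we then have $\lambda_w(f^n(x))=0$ for all $n\in\ZZ$, and so
$G_{f^{\pm1},w}(x)=0$. Thus
$h(f^{n}(x))=\sum_{w\in S}n_w\lambda_w(f^{n}(x))$ for all $n\in\ZZ$, and we
apply Theorem~\ref{thm:local}(1) to each term of this finite sum.

(2) Theorem~\ref{thm:local} gives
\[
  \lambda_w-2c_w\leq G_{f,w}+G_{f^{-1},w}\leq2\lambda_w+4c_w,
\]
and the weighted sum over $w$ is \eqref{eqn:compare}. Shifting the index in the
limits that define $\hh_f^\pm$, we find
\begin{equation}\label{eqn:orbit}
  \hh_f(f^n(x))=d^n\,\hh_f^+(x)+d_-^{-n}\,\hh_f^-(x)\qquad(n\in\ZZ).
\end{equation}
The cases $n=\pm1$ give \eqref{eqn:functional}.

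(3) By \eqref{eqn:functional}, the number $s=\sup|h'-\hh_f|$ satisfies
$(1+\frac1{dd_-})s\leq(\frac1d+\frac1{d_-})s$. This reads
$(1-\frac1d)(1-\frac1{d_-})s\leq0$, so $s=0$.

(4) If $x$ is periodic, then $h$ is bounded on its orbit, and all three
functions vanish at $x$. Conversely, let $x\in\Aff^N(L)$ and $\hh_f^+(x)=0$. By
\eqref{eqn:compare} and \eqref{eqn:orbit},
$h(f^n(x))\leq\hh_f^-(x)+2\kappa$ for all $n\geq0$. By Northcott's theorem two
of the points $f^n(x)\in\Aff^N(L)$ coincide, and since $f$ is injective, $x$ is
periodic. The case $\hh_f^-(x)=0$ is symmetric. Finally, $\hh_f(x)=0$ forces
$\hh_f^+(x)=0$, because $\hh_f^\pm\geq0$.
\end{proof}

\section{Growth of heights under regular automorphisms}
\label{sec:applications}

We keep the notation of \S\ref{sec:global}. The first part of the next theorem
is deduced directly from \eqref{eqn:max}, independently of
Theorems~\ref{thm:local} and~\ref{thm:main}.

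\begin{Theorem}\label{thm:inequality}
Put $H=\frac1d\,h\circ f+\frac1{d_-}\,h\circ f^{-1}$ on $\Aff^N(\Kbar)$.
\begin{enumerate}
\item $H\geq\bigl(1+\frac1{dd_-}\bigr)h-2\kappa$.
\item $\liminf_{h(x)\to\infty}H(x)/h(x)=1+\frac1{dd_-}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Fix $x\in\Aff^N(L)$ and $w\in M_L$, and set $a=\lambda_w(f(x))/d$ and
$b=\lambda_w(f^{-1}(x))/d_-$. The upper bound in \eqref{eqn:max}, at the points
$f(x)$ and $f^{-1}(x)$, gives $\lambda_w(x)/d_-\leq da+c_w$ and
$\lambda_w(x)/d\leq d_-b+c_w$. Together with the lower bound at $x$, we obtain
\[
  \min\{a,b\}\geq\frac{\lambda_w(x)}{dd_-}-c_w,\qquad
  \max\{a,b\}\geq\lambda_w(x)-c_w.
\]
Adding these gives $a+b\geq(1+\frac1{dd_-})\lambda_w(x)-2c_w$. Now multiply by
$n_w$ and sum over $w$.

(2) The lower limit is at least $1+\frac1{dd_-}$ by (1). Choose $x$ with
$h(x)>2\kappa$. Then $\hh_f(x)>0$ by \eqref{eqn:compare}, so $\hh_f^+(x)>0$ by
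Theorem~\ref{thm:main}(4). For $x_n=f^n(x)$ we therefore have
$h(x_n)\sim d^n\hh_f^+(x)\to\infty$ as $n\to+\infty$, and
\[
  \frac{H(x_n)}{h(x_n)}
  =\frac{h(x_{n+1})}{d\,h(x_n)}+\frac{h(x_{n-1})}{d_-\,h(x_n)}
  \longrightarrow1+\frac1{dd_-}.\qedhere
\]
\end{proof}

For a non-periodic point $x$, the canonical height of its orbit
$O_f(x)=\{f^n(x)\mid n\in\ZZ\}$ is defined, as in \cite{Ka1,Ka2}, by
\[
  \hh_f(O_f(x))=\frac{\log\hh_f^+(x)}{\log d}+\frac{\log\hh_f^-(x)}{\log d_-}.
\]
Replacing $x$ by $f(x)$ changes the two terms by $+1$ and $-1$, so this number
depends only on the orbit.

\begin{Corollary}\label{cor:orbits}
Put $\sigma=\frac1{\log d}+\frac1{\log d_-}$, and let $x\in\Aff^N(\Kbar)$.
\begin{enumerate}
\item If $x$ is periodic, then $h(x)\leq2\kappa$.
\item Otherwise, for all sufficiently large $B$,
\[
  \Bigl|\,\#\{y\in O_f(x)\mid h(y)\leq B\}-\sigma\log B+\hh_f(O_f(x))\Bigr|
  \leq5.
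\]
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) This follows from \eqref{eqn:compare}, since $\hh_f(x)=0$.

(2) Put $\mu_n=\max\{d^n\hh_f^+(x),\,d_-^{-n}\hh_f^-(x)\}$. By
\eqref{eqn:orbit}, $\mu_n\leq\hh_f(f^n(x))\leq2\mu_n$. So for $B>4\kappa$,
\eqref{eqn:compare} gives
\[
  \mu_n\leq B/4\quad\Longrightarrow\quad h(f^n(x))\leq B
  \quad\Longrightarrow\quad\mu_n\leq4B.
\]
The condition $\mu_n\leq t$ is equivalent to
\[
  \frac{\log\hh_f^-(x)-\log t}{\log d_-}\leq n\leq
  \frac{\log t-\log\hh_f^+(x)}{\log d}.
\]
For large $t$ this is an interval of length $\sigma\log t-\hh_f(O_f(x))$, and
the number of integers in it differs from its length by at most $1$. Take
$t=B/4$ and $t=4B$. Since the points $f^n(x)$ are distinct and
$\sigma\log4\leq4$, the assertion follows.
\end{proof}

\end{document}
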